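\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{thm}{Main Theorem}[section]
\newtheorem{thmb}[thm]{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{theorem-non}{Theorem}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}

\title{Stable destackification of wild quotient singularities along valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The defect of a finite extension of valued fields can be removed by adjoining variables. We deduce that bare local uniformization implies simultaneous uniformization of all finite covers, stably and along every valuation. In particular it provides smooth models with smooth quotients for arbitrary finite group actions, in every dimension and characteristic.
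\end{abstract}

\maketitle
\tableofcontents

By de Jong \cite[7.4]{dJ}, quotients by finite groups and purely inseparable morphisms are what separates an alteration from a resolution. Tame quotients are well understood. Buonerba \cite{Bu} resolves them functorially. Bergh \cite{Be} and Bergh--Rydh \cite{BR} prove more, namely \emph{destackification}: a smooth tame stack can be modified so that it stays smooth and its coarse space becomes smooth. These arguments diagonalize stabilizers, and \cite{Bu} leaves open what should replace them for $p$-groups in characteristic $p$. Linear actions of $\mathbf Z/p$ and $\alpha_p$ are treated in \cite{FL}, \cite{PRY}.

The status of resolution itself has changed recently. Perry and Schreieder \cite{PS} sketch a proof in characteristic large with respect to the dimension, and report that an anonymous Lean project contains a proof in every positive characteristic. This does not settle the wild problem. A resolution of $Y$ need not carry the action of $G$, and the normalization in $k(Y)$ of a resolution of $Y/G$ is in general singular. What is needed is to make both sides of a finite cover smooth at once.

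This is Abhyankar's problem of simultaneous resolution, and it is difficult even along a single valuation. In its literal form it has a negative answer, already for cyclic covers of surfaces \cite{Ab}, so something must be relaxed. If one allows toric singularities there are positive results in characteristic zero \cite{C1}, for surfaces \cite{Pi}, \cite{CP}, for Abhyankar valuations, and after a purely inseparable alteration \cite[\S5.5]{Te}. The obstacle in general is the \emph{defect} \cite{Ku}. It defeats the local monomialization used in characteristic zero even for surfaces, where every form of resolution is known \cite{C2}.

We relax the problem differently. We keep both sides regular and make no alteration, but we multiply by an affine space. Valuations are extended to the product as Gauss valuations, \ref{gaussdef}; in rank one these are the monomial valuations.

\begin{mthm}[\ref{main}]
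Let $L/K$ be an extension of function fields of degree $d$, and put $t=(t_1,\dots,t_N)$ with $N=d(d+1)/2$. Assume that the valuations of $K(t)$ admit local uniformization. Then every valuation of $L$ has a Gauss extension to $L(t)$ which dominates a regular local ring $S$ of $L(t)$ lying over a regular local ring $R$ of $K(t)$. The ring $S$ is flat over $R$, and can be required to dominate any given model of $L$.
\end{mthm}

There is no restriction on the dimension, the characteristic, the rank of the valuation or the extension, which may be wild or inseparable. For a finite group $G$ acting on a variety $Y$ we obtain finitely many smooth equivariant models $Z_j$ of $Y\times\mathbf A^N$, accounting for all valuations on $Y$, such that $Z_j/H$ is smooth for every subgroup $H$, \ref{quot}. There are similar consequences for $p$-closed foliations, \ref{fol}, and for extensions of valuation rings, \ref{ind}.

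The hypothesis follows from the mere existence of resolutions: no normal crossings, equivariance or functoriality is used. We have not examined the formal proof reported in \cite{PS}, so we keep the hypothesis explicit. It cannot be dropped without proving a form of local uniformization, since the conclusion contains one. The theorem also falls short of a full wild analogue of \cite{Bu}, \cite{BR}, because our models are neither proper nor functorial and they involve additional variables.

The proof has two steps. The first, \ref{step1}, is unconditional.

\begin{theorem-non}[\ref{defect}]
Let $L/K$ be any extension of valued fields of degree $d$. There is a limit of Gauss valuations on $L(t)$ for which $L(t)/K(t)$ has no defect and has ramification index one.
\end{theorem-non}

Defect means that some $y\in L$ has no best approximation in a certain linear span, so that the coefficients of its approximations run through a nest of boxes with empty intersection. We adjoin the limit of the generic points of these boxes. If the resulting approximation could be improved, some rational map would contract all sufficiently small boxes of the nest. We show that such a contraction produces a point in their intersection.

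In the second step, \ref{step2}, we observe that along the limit valuation every sufficiently large regular model has regular normalization. This conclusion depends on finitely many inequalities, so it persists at nearby Gauss valuations.

Some ingredients have well-known origins. In one variable the limit valuations are those attached to pseudo-convergent sequences by Ostrowski and Kaplansky \cite{Ka}. The defect is also known to vanish in a suitable coarsening of an ultrapower, a fact exploited in \cite{JK}; the point here is to avoid coarsening, which would prevent the return to Gauss valuations. Absorbing the ramification index in a monomial variable is familiar from logarithmic ramification theory \cite{AS}.

\section{Generalities}

\subsection{Valued fields}
Valuations have arbitrary rank and are written multiplicatively. A \emph{pair} is a finite extension $L/K$ of valued fields. Its valuation rings are $V\subset W$, and its henselization is $K^h\subset L^h=LK^h$. With $e$ the ramification index and $f$ the residue degree, put
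$$m(L/K)=ef,\qquad n(L/K)=[L^h:K^h].$$
Then $m\le n\le [L:K]$, and $n/m$ is the defect. Nonzero elements $e_1,\dots,e_s\in L$ are \emph{orthogonal} over $K$ if $|\sum a_ie_i|=\max|a_ie_i|$ for all $a_i\in K$.

\begin{fact}\label{orth}
A family which is orthogonal over $K$ is orthogonal over $K^h$. The largest size of an orthogonal family is $m=m(L/K)$. If $e_1,\dots,e_m$ is orthogonal, then for every nonzero $y\in L^h$ there are $a_i\in K$ with $|y-\sum a_ie_i|<|y|$.
\end{fact}

\begin{proof}
Orthogonality means that the initial forms are linearly independent over the graded field $\gr K=\gr K^h$. Over this graded field, $\gr L=\gr L^h$ is free of rank $ef$.
\end{proof}

A \emph{box} with centre $c\in K^s$ and radii $r_i\in|\overline K^\times|$ is the set $B=\{\sigma\in\overline K^s:|\sigma_i-c_i|\le r_i\}$. It defines a valuation on rational functions by
$$\Big|\sum_\gamma a_\gamma(\sigma-c)^\gamma\Big|_B=\max_\gamma|a_\gamma|r^\gamma ,$$
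which does not change if $c$ is replaced by another point of $B$. The Hasse derivatives of a polynomial satisfy
\begin{equation}\label{cauchy}
|\partial^{[\beta]}P|_B\le r^{-\beta}|P|_B .
\end{equation}

\begin{fact}\label{hensel}
Let $K$ be henselian, $B$ as above and $q\in K^\times$. Suppose that $F_1,\dots,F_s\in K[\sigma]$ satisfy $|F_i-q(\sigma_i-c_i)|_B<|q|r_i$. Then they have exactly one common zero in $B$, and it lies in $K^s$.
\end{fact}

\begin{proof}
After rescaling over $\overline K$, the box is the unit box and the $F_i$ reduce to the coordinate functions. Every zero in $B$ reduces to the origin. By Hensel's lemma there is exactly one, and the Jacobian is invertible there, so this zero is separable over $K$. Since $K$ is henselian, $\operatorname{Aut}(\overline K/K)$ preserves $B$, and therefore fixes the zero.
\end{proof}

\subsection{Gauss valuations and their limits}
We give the set of valuations of a field, up to equivalence, the constructible topology. It is generated by the sets $\{|a|\le|b|\}$ and their complements, and it is compact and Hausdorff.

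\begin{definition}\label{gaussdef}
A Gauss step over the pair $L/K$ is the pair $L(t)/K(t)$, with $t$ one variable, obtained by restricting the valuation
$$\Big|\sum a_j(t-c)^j\Big|=\max|a_j|r^j$$
of $L^h(t)$, where $c\in K^h$ and $r\in|L^\times|$. A Gauss valuation on $L(t_1,\dots,t_N)$ is one obtained by $N$ successive Gauss steps. A Gauss limit is a valuation in the closure of the set of Gauss valuations.
\end{definition}

In a Gauss step we have $K(t)^h=K^h(t)^h$ and $L(t)^h=L^h(t)^h$, so the value group of $L$ does not grow. In rank one a field is dense in its henselization. The centres can then be chosen in the fields themselves, and after a triangular change of variables a Gauss valuation is monomial. A Gauss limit may have larger rank than the valuation of $L$.

\begin{lemma}\label{persist}
For every Gauss limit on $L(t)=L(t_1,\dots,t_N)$, a family in $L$ which is orthogonal over $K$ is orthogonal over $K(t)$. Moreover $n(L(t)/K(t))\le n(L/K)$.
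\end{lemma}

\begin{proof}
For one step and $a_{ij}\in K^h$, \ref{orth} gives $|\sum_{i,j}a_{ij}e_i(t-c)^j|=\max|a_{ij}e_i|r^j$. So the family is orthogonal even over $K^h(t)$. Orthogonality is a closed condition, hence passes to limits. The inequality follows from $L(t)^h=L^h\cdot K(t)^h$.
\end{proof}

\begin{lemma}\label{lift}
Let $L/K$ be a finite extension, and let valuations $v_\alpha$ of $L$ converge to $v$ along an ultrafilter $\mathfrak U$. Every Gauss valuation over $v$ is the limit along $\mathfrak U$ of Gauss valuations over the $v_\alpha$. In particular a Gauss limit over a Gauss limit is a Gauss limit.
\end{lemma}

\begin{proof}
It suffices to treat one step, with centre $c$ and radius $|b|$, $b\in L^\times$. Let $K^*\subset L^*$ be the ultraproducts of the henselizations $K^h_\alpha\subset L^h_\alpha$ at $v_\alpha$. They are henselian and induce $v$ on $L$. By the universal property of henselization, $L\to L^*$ extends to a valued embedding $L^h\to L^*$ which maps $K^h$ into $K^*$. Represent $c$ by $(c_\alpha)$ with $c_\alpha\in K_\alpha^h$, and take over $v_\alpha$ the step with centre $c_\alpha$ and radius $|b|_\alpha$.

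The value of $P\in L[t]$ is $\max_j|(\partial^{[j]}P)(c)\,b^j|$ for the given step, and is given by the same formula with $c_\alpha$ for the step over $v_\alpha$. So an inequality between the values of two polynomials holds for the former if and only if it holds for $\mathfrak U$-almost all of the latter.

It follows that a Gauss valuation over a Gauss limit is a Gauss limit. The last assertion follows because Gauss limits form a closed set.
\end{proof}

\subsection{Residual pairs and regular models}
We call a pair \emph{residual} if $n=f$, that is, if it has no defect and $e=1$. Since $n$ and $f$ are multiplicative in towers and $f\le n$, the pair $F/K$ is then residual for every intermediate field $F$.

For a residual pair, choose $\varepsilon_1=1,\varepsilon_2,\dots,\varepsilon_n\in W$ lifting a basis of the residue extension. They form an orthogonal basis of $L^h/K^h$ consisting of units, so
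$$W^h=\bigoplus_i V^h\varepsilon_i,\qquad \varepsilon_i\varepsilon_j=\sum_l c_{ij}^l\varepsilon_l\quad\text{with } c_{ij}^l\in V^h .$$

\begin{proposition}\label{ascent}
In this situation, let $R$ be a regular local ring dominated by $V^h$ and containing the $c_{ij}^l$. Then $S=\bigoplus R\varepsilon_i$ is a regular local ring.
\end{proposition}

\begin{proof}
The residues of the $\varepsilon_i$ are linearly independent over $R/\mathfrak m_R$. So $S/\mathfrak m_RS$ embeds in the residue field of $W$, and being finite over a field it is a field. Thus $S$ is local, and its maximal ideal is generated by $\dim R=\dim S$ elements.
\end{proof}

Let $A$ be an excellent domain with fraction field $K$. Let $E/K$ be finitely generated and let $O\supset A$ be a valuation ring of $E$. A \emph{model} of $O$ is the localization, at the centre of $O$, of a finitely generated $A$-subalgebra of $O$ with fraction field $E$. We say that $O$ is \emph{uniformizable} if each finite subset of $O$ lies in a regular model. Our hypothesis is:

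\medskip
\noindent $(\mathrm{LU}_N)$\quad Every valuation ring of $K(t_1,\dots,t_N)$ containing $A$ is uniformizable.
\medskip

We say that a perfect field $k$ \emph{has resolutions} if every integral $k$-variety receives a proper birational morphism from a smooth one. By the valuative criterion, $(\mathrm{LU}_N)$ then holds for all $N$ and all $A$ of finite type over $k$.

If $R$ is a normal model of $O$ and $E'/E$ is a finite valued extension, the local ring of $E'$ \emph{lying over} $R$ is the localization of the integral closure of $R$ in $E'$ at the centre of the valuation.

\section{Destackification}

Throughout this section $d=[L:K]$, $N=d(d+1)/2$ and $t=(t_1,\dots,t_N)$. We prove the following two statements.

\begin{thm}\label{main}
Let $A$ be an excellent domain with fraction field $K$ satisfying $(\mathrm{LU}_N)$, and let $L/K$ be a finite extension. Let $W\supset A$ be a valuation ring of $L$, $\Sigma\subset W$ a finite set, and $\mathcal F$ a finite set of intermediate fields containing $K$ and $L$. There are a Gauss valuation on $L(t)$ and a regular model $R$ of its restriction to $K(t)$ such that:
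\begin{itemize}
\item[(i)] for every $F\in\mathcal F$, the local ring $S_F$ of $F(t)$ lying over $R$ is regular;
\item[(ii)] $S_F\to S_{F'}$ is flat whenever $F\subset F'$ belong to $\mathcal F$;
\item[(iii)] $\Sigma\subset S_L$.
\end{itemize}
\end{thm}

\begin{thmb}\label{defect}
For every finite extension $L/K$ of valued fields there is a Gauss limit on $L(t)$ for which $L(t)/K(t)$ is residual.
\end{thmb}

We first draw three consequences.

\begin{cor}\label{quot}
Suppose that $k$ has resolutions. Let a finite group $G$ of order $d$ act faithfully on an integral quasi-projective $k$-variety $Y$, and trivially on $\mathbf A^N$. There are finitely many affine $G$-varieties $Z_j$, with equivariant morphisms $Z_j\to Y$, such that:
\begin{itemize}
\item[(i)] $Z_j$ is equivariantly birational over $Y$ to $Y\times\mathbf A^N$;
\item[(ii)] $Z_j$ is smooth, and so is $Z_j/H$ for every subgroup $H\subset G$;
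\item[(iii)] every valuation of $k(Y)$ with a centre on $Y$ has a Gauss extension with a centre on some $Z_j$.
\end{itemize}
\end{cor}

\begin{proof}
Put $L=k(Y)$ and $K=L^G$. Given a valuation, choose an affine open $\Spec A\subset Y/G$ containing its centre, and apply \ref{main} to the fields $L^H$. Then $R$ is the local ring at a point $x$ of a smooth affine variety $X$ over $\Spec A$.

The normalization $Z$ of $X$ in $L(t)$ maps equivariantly to $Y$, and $Z/H$ is the normalization of $X$ in $L^H(t)$. Let $z\in Z$ be the centre of the Gauss valuation. Every point of $Z/H$ over $x$ is the image of some $gz$. Its local ring is isomorphic to that of $Z/g^{-1}Hg$ at the image of $z$, so it is regular. After removing from $X$ the images of the singular loci of the $Z/H$, we have (i) and (ii).

By \ref{lift}, the valuations of $L$ having a Gauss extension with a centre on $Z$ form an open set. The valuations with a centre on $Y$ form a compact set, so finitely many $Z$ suffice.
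\end{proof}

\begin{cor}\label{fol}
Suppose that $k$ has characteristic $p$ and has resolutions. Let $L/k$ be a function field and $L^p\subset K\subset L$, so that $\Der_K(L)$ is an arbitrary $p$-closed foliation. Then on the regular local ring $S_L$ of \ref{main}, the foliation $\Der_{K(t)}(L(t))$ is nonsingular.
\end{cor}

\begin{proof}
The rings $S_L^p\subset R\subset S_L$ are regular and local, and $S_L$ is finite over $R$. By the theorem of Kimura and Niitsuma \cite{KN}, $S_L$ then has a $p$-basis over $R$. So $\Omega_{S_L/R}$ is a free quotient of $\Omega_{S_L/k}$, and $\Der_R(S_L)$ is a direct summand of $\Der_k(S_L)$.
\end{proof}

When the value groups agree, and in particular for extensions of pure defect, the valuation need not be extended at all.

\begin{cor}\label{ind}
Suppose that $k$ is infinite and has resolutions. Let $L/K$ be any finite extension of henselian valued fields with $k\subset V$ and $|L^\times|=|K^\times|$. Then $V\to W$ is a filtered colimit of finite flat maps between smooth $k$-algebras.
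\end{cor}

\begin{proof}
Let $A\subset V$ and $B\subset W$ be finitely generated $k$-algebras with $A\subset B$. It suffices to factor $(A,B)\to(V,W)$ through a finite flat map $D_0\to D$ of smooth algebras.

Let $V^+\subset W^+$ be the henselized valuation rings given by \ref{defect}. Applying resolution to its finitely generated subalgebras, we see that $V^+$ is a filtered union of regular local rings which it dominates, essentially of finite type over $k$. Choose one containing $A$, the $c_{ij}^l$, and the coordinates of generators of $B$ in the basis $\varepsilon_i$. By \ref{ascent} and spreading out we obtain smooth algebras
$$A\subset D_0\subset V^+,\qquad B\subset D=\bigoplus D_0\varepsilon_i\subset W^+ .$$
As in the proof of \ref{lift}, the pair $(V^+,W^+)$ embeds over $(V,W)$ in an ultraproduct of henselized pairs given by Gauss valuations. By finite presentation, $(D_0,D)$ maps over $(A,B)$ to one of these pairs.

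It remains to descend such a map along one Gauss step. The value groups stay equal along the steps, so after an affine change of the variable $u$ the step has centre $0$ and radius $1$. Its henselized valuation rings are then
$$V_1=(V[u]_{\mathfrak m_VV[u]})^h,\qquad W_1=W\otimes_VV_1 .$$
Indeed $W\otimes_VV[u]_{\mathfrak m_VV[u]}$ is local, and henselization commutes with integral local extensions. The ring $V_1$ is a filtered colimit of \'etale $V[u]$-algebras $E$ whose special fibre contains a dense open subset of the affine line. Our map factors through some $(E,W\otimes_VE)$. As the residue field is infinite, the special fibre of $E$ has a rational point, and Hensel's lemma lifts it to a $V$-algebra map $E\to V$. Composition gives the required map to $(V,W)$.
\end{proof}

\subsection{Step 1: Removal of the defect.}\label{step1}
The induction is on the invariant $m=ef$, which is bounded above by $d$.

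\begin{proposition}\label{key}
Let $L/K$ be a pair with $m=m(L/K)<n(L/K)$, and let $\sigma=(\sigma_1,\dots,\sigma_m)$ be variables. There is a Gauss limit on $L(\sigma)$ with $m(L(\sigma)/K(\sigma))>m$.
\end{proposition}

\begin{proof}
Choose an orthogonal family $e_1,\dots,e_m\in L$ and write $a\cdot e=\sum a_ie_i$. Since $L$ spans $L^h$ over $K^h$ and $m<n$, there is $y\in L$ outside $\sum K^he_i$. For $c\in(K^h)^m$ put
$$\rho(c)=|y-c\cdot e|\in|L^\times| .$$
By \ref{orth}, the function $\rho$ has no minimum.

\emph{The valuation.} Let $B_c$ be the box with centre $c$ and radii $r_i=\rho(c)/|e_i|$, and let $|\ |_c$ be the valuation it defines on $L^h(\sigma)$. Its restriction to $L(\sigma)$ is a Gauss valuation. If $\rho(c')\le\rho(c)$, then $|(c-c')\cdot e|\le\rho(c)$, so $c'\in B_c$ by orthogonality and $B_{c'}\subset B_c$. Thus the boxes are nested. A point $z\in(K^h)^m\cap B_c$ satisfies $\rho(z)\le\rho(c)$. Since $\rho$ has no minimum,
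\begin{equation}\label{empty}
(K^h)^m\cap\bigcap_cB_c=\emptyset .
\end{equation}
Choose an ultrafilter $\mathfrak U$ on $(K^h)^m$ containing all the sets $\{c:\rho(c)\le\rho(c_0)\}$, and give $L(\sigma)$ the limit of the $|\ |_c$ along $\mathfrak U$. By \ref{persist} the $e_i$ are orthogonal over $K(\sigma)$. Suppose, for a contradiction, that $m(L(\sigma)/K(\sigma))=m$.

\emph{A rational contraction.} Apply \ref{orth} to $y-\sigma\cdot e$. We obtain $H\in K(\sigma)^m$ with
$$|y-H\cdot e|<|y-\sigma\cdot e| .$$
The same inequality holds for $|\ |_c$ when $c$ lies in some $U\in\mathfrak U$.

Fix $c\in U$, and choose $c'$ with $\rho(c')<\rho(c)$. We have $|y-\sigma\cdot e|_c=\rho(c)$, and therefore $|(H-c')\cdot e|_c<\rho(c)$. For $|\ |_c$ the $e_i$ are orthogonal over $K^h(\sigma)$, so $|H_i-c_i'|_c<r_i$. Write $H_i=P_i/Q$ with $P_i,Q\in K[\sigma]$ chosen independently of $c$. Then
\begin{equation}\label{contract}
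|P_i-c_i'Q|_c<r_i|Q|_c\qquad(1\le i\le m).
\end{equation}

\emph{Removal of the poles.} The polynomial $Q$ may vanish on $B_c$, so we cannot yet look for a fixed point of $H$. We differentiate numerator and denominator instead. Expand $Q=\sum Q_\gamma(\sigma-c')^\gamma$, and among the indices with $|Q_\beta|r^\beta=|Q|_c$ choose $\beta$ of largest total degree. Every $\gamma\ge\beta$ other than $\beta$ has $|Q_\gamma|r^\gamma<|Q|_c$. Hence
$$|\partial^{[\beta]}Q-Q_\beta|_c<|Q_\beta| .$$
By \eqref{cauchy} and \eqref{contract} we also have
$$|\partial^{[\beta]}(P_i-c_i'Q)|_c<r_i|Q_\beta| .$$
Define
$$F_i^\beta=\sigma_i\,\partial^{[\beta]}Q-\partial^{[\beta]}P_i
=(\sigma_i-c_i')\,\partial^{[\beta]}Q-\partial^{[\beta]}(P_i-c_i'Q).$$
The second expression and the two estimates give $|F_i^\beta-Q_\beta(\sigma_i-c_i')|_c<|Q_\beta|r_i$. By \ref{hensel}, applied over $K^h$ with centre $c'$, the system $F^\beta=0$ has exactly one solution $z_c$ in $B_c$, and $z_c\in(K^h)^m$.

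\emph{Conclusion.} The first expression for $F_i^\beta$ shows that it depends on $c$ only through $\beta$. The degree of $\beta$ is at most that of $Q$. Replacing $U$ by a smaller member of $\mathfrak U$, we may therefore assume that $\beta$ is the same for all $c\in U$. Since the boxes are nested, uniqueness shows that $z_c=z$ is independent of $c\in U$. Finally $U$ meets each set $\{c:\rho(c)\le\rho(c_0)\}$, so $z$ lies in every box. This contradicts \eqref{empty}.
\end{proof}

\begin{example}
Let $K$ be the perfect hull of $\mathbf F_p(x)$ with the $x$-adic valuation, and let $L=K(y)$ with $y^p-y=1/x$. Here $m=1$ and $n=p$. The approximations $c_j=x^{-1/p}+\dots+x^{-1/p^j}$ satisfy $|y-c_j|=|x|^{-1/p^{j+1}}$. For the limit valuation, $|y-\sigma|$ is infinitesimally larger than $1$, and its $p$-th power is the value of $\sigma^p-\sigma-1/x\in K(\sigma)$. The defect has become a ramification index.
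\end{example}

\begin{proof}[Proof of \ref{defect}]
Apply \ref{key} as long as $m<n$. Each application adds $m$ variables and increases $m$. So we reach a pair with $m=n$ after adding at most $1+\dots+(d-1)$ variables.

Let $e_1,\dots,e_n$ be an orthogonal family for this pair. Make $n\le d$ further Gauss steps, with variables $s_i$, centres $0$ and radii $|e_i|$. By \ref{persist} the elements $e_i/s_i$ are orthogonal units, so the residue degree is now at least $n$. The degree of the henselized extension is still at most $n$. Hence the pair is residual.

By the same lemma it stays residual under further Gauss steps, which we add until there are exactly $N$ variables. By \ref{lift} the resulting valuation is a Gauss limit over $L/K$.
\end{proof}

\subsection{Step 2: Regular models and return to a Gauss valuation.}\label{step2}
We keep the notation of \ref{main}. Enlarge $\Sigma$ so that $\Sigma\cap F$ generates $F$ over $K$ for each $F\in\mathcal F$. Give $L(t)$ the valuation of \ref{defect}, and write $O_F$ for the valuation ring of $F(t)$. Each pair $F(t)/K(t)$ is residual.

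\begin{proposition}\label{limitmodel}
For every sufficiently large regular model $R$ of $O_K$ and every $F\in\mathcal F$, the local ring $S_F$ of $F(t)$ lying over $R$ is regular and contains $\Sigma\cap F$.
\end{proposition}

\begin{proof}
By $(\mathrm{LU}_N)$ the regular models form a directed system with union $O_K$. Hence $O_K^h=\varinjlim R^h$. The maps $R^h\to O_K^h$ are injective, because $R^h$ is a domain algebraic over $R$, so that each of its nonzero ideals meets $R\setminus\{0\}$. The same argument shows that $S_F^h\to O_F^h$ is injective, since $S_F$ is normal.

Fix $F$, and choose a basis $\varepsilon_i\in O_F$ of $O_F^h$ over $O_K^h$ as in \ref{ascent}. For large $R$, the ring $R^h$ contains the structure constants of this basis and the coordinates of the elements of $\Sigma\cap F$. By \ref{ascent},
$$S'=\bigoplus R^h\varepsilon_i$$
is a regular local ring containing $\Sigma\cap F$. It is finite over $R^h$, and its fraction field is the compositum $\Frac(R^h)\cdot F(t)$ inside $F(t)^h$.

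By excellence, the integral closure $\overline R$ of $R$ in $F(t)$ is finite over $R$, and $S_F^h$ is a factor of $\overline R\otimes_RR^h$. So $S_F^h$ is also a normal domain, finite over $R^h$, with that same fraction field. Both rings are therefore the integral closure of $R^h$ in this field, and $S_F^h=S'$. It follows that $S_F$ is regular. By faithful flatness, $\Sigma\cap F\subset S_F^h\cap F(t)=S_F$.
\end{proof}

We can now prove \ref{main}. Take $R$ as in \ref{limitmodel}. It is a localization of a finitely generated normal $A$-algebra $D_K\subset O_K$. Let $D_F$ be the integral closure of $D_K$ in $F(t)$, which is finite over $D_K$. The regular locus of each $\Spec D_F$ is open, and by \ref{limitmodel} it contains the centre of our valuation. So there is $g\in D_L$ with $|g|=1$ such that $\Sigma\subset D_L[1/g]$ and $\Spec D_L[1/g]$ maps into the regular locus of $\Spec D_F$ for every $F\in\mathcal F$.

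Among the valuations of $L(t)$ extending that of $L$, consider those whose ring contains $D_L[1/g]$. This algebra is finitely generated over $A$, so they form an open set. The set contains our Gauss limit, hence it contains a Gauss valuation.

Localize the $D_F$ at the centres of this Gauss valuation. We obtain a regular model of its restriction to $K(t)$, and the local rings lying over it satisfy (i) and (iii). For $F\subset F'$, the map $S_F\to S_{F'}$ is a local homomorphism of regular local rings of equal dimension with zero-dimensional closed fibre. It is therefore flat, which is (ii). \qed

\end{document}
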